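\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\def\ls{\lesssim}
\def\t{\widetilde}
\def\F{\mathcal F}
\DeclareMathOperator{\Fit}{Fit}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Engel elements in simple and NTP$_2$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in a group definable in a simple theory the left Engel elements form the Hirsch--Plotkin radical and the bounded ones form the Fitting subgroup, and that groups of exponent $2^r$ definable in an NTP$_2$ theory are nilpotent.
\end{abstract}

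\maketitle

\section{Introduction}

Problems of Burnside type ask when a condition on one or two elements at a time forces a whole group to be nilpotent. The two classical conditions are finite exponent and the Engel condition. Neither suffices in general, so one looks for finiteness assumptions under which they do, and model theory supplies a natural range of these.

In stable theories much is known. Wagner proved that in a group with the minimal condition on centralizers the bounded left Engel elements form the Fitting subgroup \cite{Wa99}. This subgroup is nilpotent, so stable $n$-Engel groups are nilpotent. Stable groups of exponent $2^r$ are nilpotent as well (see \cite{WaSt}). Without a tameness assumption the latter fails for large $r$, by the work of Ivanov and Lysenok \cite{Iv,Ly}.

In simple theories, centralizers satisfy a chain condition only up to finite index. Palac\'in and Wagner showed that the Fitting subgroup is still nilpotent \cite{PaWa}. Hempel extended this to groups whose definable sections satisfy that chain condition \cite{He}, and the assumption on sections was recently removed \cite{Fitt}. These theorems start from normal nilpotent subgroups which are already given. They do not say whether an Engel element lies in one, nor whether an $n$-Engel group with a simple theory is nilpotent.

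In dependent and NTP$_2$ theories even the weaker chain condition fails. There is a recent Nagata--Higman theorem for dependent nilrings \cite{EDT}, but nilrings of bounded index are locally nilpotent to begin with. For groups of exponent $2^r$, local nilpotency is the very thing in question.

In this paper we settle the Engel problem for groups definable in simple theories, and the Burnside problem for groups of exponent $2^r$ definable in NTP$_2$ theories. To our knowledge both were open, the second also for dependent theories. The tools come from the construction of definable envelopes by Hempel and Onshuus \cite{HO}.

\section{Preliminaries}

Definable means definable with parameters in some model, which need not be saturated. A \emph{definable section} of $G$ is a quotient $H/K$, where $K\trianglelefteq H$ are definable subgroups of $G$. Simplicity and NTP$_2$ pass to imaginary sorts, so our results apply to sections. We write $[g,h]=g^{-1}g^h$. Longer commutators are left-normed, and $[g,{}_nx]$ stands for $[g,x,\dots,x]$ with $n$ copies of $x$.

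\begin{defn}
An element $x$ of $G$ is \emph{left Engel} if for each $g\in G$ there is $n$ with $[g,{}_nx]=1$. It is \emph{bounded left Engel} if $n$ can be chosen independently of $g$. The group is \emph{Engel} if all its elements are left Engel, and \emph{$n$-Engel} if $[g,{}_nx]=1$ for all $g$ and $x$.
\end{defn}

The \emph{Hirsch--Plotkin radical} of $G$ is its largest locally nilpotent normal subgroup. The \emph{Fitting subgroup} $\Fit(G)$ is the product of its nilpotent normal subgroups. Elements of the former are left Engel, and elements of the latter are bounded left Engel. If $\Fit(G)$ is nilpotent of class at most $c$, then it is definable: it consists of those $g$ for which every commutator of $c+1$ conjugates of $g$ is trivial.

\begin{remark}\label{invol}
If $z$ is an involution, then $[g,{}_{j+1}z]=[g,z]^{(-2)^j}$. So the involutions of a $2$-group are left Engel.
\end{remark}

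We use three classical results. The first combines the theorem of Baer \cite{Ba} for finite groups with that of Gruenberg \cite{Gr} for solvable groups.

\begin{fact}\label{engel}
In a solvable-by-finite group, the left Engel elements generate a solvable and locally nilpotent subgroup.
\end{fact}

\begin{fact}[Neumann \cite{Ne}]\label{neumann}
No group is the union of finitely many subgroups of infinite index. A group whose conjugacy classes have bounded finite size has a finite derived subgroup.
\end{fact}

\begin{fact}[Zelmanov \cite{Ze}]\label{rbp}
The order of a finite $d$-generated group of exponent dividing $2^r$ is bounded in terms of $d$ and $r$.
\end{fact}

Next we recall what is needed about simple theories.

\begin{defn}
A group $G$ satisfies $\mathrm C(m,d)$ if there are no $g_1,\dots,g_d\in G$ such that $C_G(g_1,\dots,g_i)$ has index at least $m$ in $C_G(g_1,\dots,g_{i-1})$ for all $i\le d$.
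\end{defn}

This condition is inherited by arbitrary subgroups.

\begin{fact}\label{simple}
Let $G$ be a group definable in a simple theory.
\begin{enumerate}
\item There is no infinite strictly increasing chain of uniformly definable subsets of $G$.
\item $G$ satisfies $\mathrm C(m,d)$ for some $m$ and $d$.
\item $\Fit(G)$ is nilpotent.
\end{enumerate}
\end{fact}

Here (1) is the failure of the strict order property, (2) follows from \cite[Theorem 4.2.12]{WaSi} and compactness, and (3) is the theorem of \cite{PaWa}.

\begin{defn}
For subgroups $C$ and $K$ of $G$, write $C\ls K$ if $C\cap K$ has finite index in $C$. The \emph{almost centralizer} of $C$ is the subgroup
\[\t C_G(C)=\{g\in G: [C:C_C(g)]<\infty\}.\]
\end{defn}

The following properties are known (see \cite{He}). We include proofs since we need them without saturation.

\begin{lemma}\label{almost}
Suppose that $G$ satisfies $\mathrm C(m,d)$, and let $C\le G$.
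\begin{enumerate}
\item There is no increasing sequence of finitely generated subgroups $F_i$ with $[C_G(F_i):C_G(F_{i+1})]$ infinite for all $i<\omega$.
\item The indices $[C:C_C(g)]$ for $g\in\t C_G(C)$ are bounded. In particular, $\t C_G(C)$ is definable if $C$ is.
\item If $K\le\t C_G(C)$, then $C\ls\t C_G(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) List generators of the $F_i$ in order, and keep those at which the centralizer drops by an infinite index. Omitting the others changes each centralizer by a finite index only, so the remaining sequence violates $\mathrm C(m,d)$.

(2) Take a longest sequence $g_1,\dots,g_t$ in $\t C_G(C)$ such that each $C_C(g_1,\dots,g_i)$ has index at least $m$ in its predecessor. It exists, as $t<d$. Then $m\,[C:C_C(g_1,\dots,g_t)]$ is a bound.

(3) Let $e$ be the bound from (2), and suppose that $c_0,\dots,c_e\in C$ lie in distinct left cosets of $\t C_G(K)$. Each element of $K$ commutes with some $c_i^{-1}c_j$ with $i\ne j$. Thus $K$ is a finite union of subgroups of infinite index, contrary to Fact \ref{neumann}.
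\end{proof}

\begin{defn}
A theory is \emph{NTP$_2$} if there are no formula $\psi(x;y)$ and $k<\omega$ admitting arbitrarily large square arrays $(b_{i,j})$ such that each row $\{\psi(x;b_{i,j})\}_j$ is $k$-inconsistent and each path $\{\psi(x;b_{i,f(i)})\}_i$ is consistent.
\end{defn}

Simple theories and dependent theories are NTP$_2$.

\section{Main result}

\begin{theorem}\label{main}
Let $G$ be a group definable in a theory $T$.
\begin{enumerate}
\item If $T$ is simple, then the left Engel elements of $G$ are exactly the elements of its Hirsch--Plotkin radical.
\item If $T$ is simple, then the bounded left Engel elements of $G$ are exactly the elements of its Fitting subgroup.
\item If $T$ is NTP$_2$ and $G$ has exponent $2^r$, then $G$ is nilpotent.
\end{enumerate}
\end{theorem}

Both cases follow the plan of the proof of the Baer--Suzuki theorem \cite{AL}. One studies intersections of maximal nilpotent subgroups and uses an Engel element to move one such subgroup closer to another. The task is to replace the finiteness on which that proof relies.

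For (1) and (2) we adapt the construction of envelopes in \cite{HO}, which goes back to Milliet \cite{Mi} in simple theories. One takes an intersection of centralizers, makes it invariant using almost centralizers, and passes to a quotient. The new point is to obtain a single envelope for \emph{all} nilpotent overgroups of a finite set. For (3) we use the key idea of \cite{HO}: if elements from different rows commute, then one product meets a prescribed coset in every row, and this contradicts NTP$_2$. We need it in two forms, the second of which is a case of the chain condition of \cite{CKS}.

\begin{defn}
Let $Q\le G$ and let $V$ be an abelian normal subgroup of $Q$. A subgroup of $V$ has \emph{complexity at most $s$} if it is the set of solutions in $V$ of at most $s$ equations $[v,y_1,\dots,y_i]=1$, with $0\le i\le s$ and $y_1,\dots,y_i\in Q$. For $i=0$ the equation is $v=1$.
\end{defn}

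\begin{lemma}\label{key}
Let $G$ be a group definable in an NTP$_2$ theory.
\begin{enumerate}
\item There is $k$ such that $G$ has no pairwise commuting subgroups $R_1,\dots,R_k$ in which each $R_i$ contains an element $b_i$ with at least $k$ conjugates under $R_i$.
\item For each $s$ there is $k$, independent of $Q$ and $V$, such that for any $S_1,\dots,S_k\le V$ of complexity at most $s$ there is $i$ with
\[\Big[\bigcap_{j\ne i}S_j:\bigcap_jS_j\Big]<k.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, for each $k$ choose such subgroups and elements $a_{i,1},\dots,a_{i,k}\in R_i$ with the conjugates $b_i^{a_{i,j}}$ distinct. Put the formula $b_i^x=b_i^{a_{i,j}}$ in position $(i,j)$. The rows are $2$-inconsistent, and $\prod_ia_{i,f(i)}$ realizes the path $f$.

(2) Suppose that the statement fails for all $k$. Passing to a subfamily does not decrease the indices, so we may assume that all $S_i$ are given by systems $\bar w(v,\bar y_i)=1$ of one shape. Choose $a_{i,1},\dots,a_{i,k}$ in $\bigcap_{j\neq i}S_j$, lying in distinct cosets of $S_i$. Put $\bar w(x,\bar y_i)=\bar w(a_{i,j},\bar y_i)$ in position $(i,j)$. The maps $\bar w(\cdot,\bar y_i)$ are homomorphisms on $V$. So again the rows are $2$-inconsistent and $\prod_ia_{i,f(i)}$ realizes the path $f$.
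\end{proof}

\subsection{Engel elements in simple theories}

We begin with two properties which are familiar from groups with the minimal condition on centralizers (compare \cite{WaSt,He}).

\begin{lemma}\label{nil}
Let $P$ be a group satisfying $\mathrm C(m,d)$.
\begin{enumerate}
\item If $P$ is nilpotent, its derived length is at most $d(m!+1)$.
\item If $P$ is locally nilpotent and nontrivial, then $Z(P)\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $j=m!$, and let $Z$ be generated by the elements with fewer than $m$ conjugates. On each of their classes $P$ acts through a nilpotent group of order at most $j$, so $P^{(j)}$ centralizes $Z$. If $Z=P$, then $P^{(j+1)}=1$. Otherwise take $a\notin Z$ which is central modulo $Z$. The map $q\mapsto[a,q]$ is a homomorphism from $P^{(j)}$ to the abelian group $Z\cap P^{(j)}$. Hence $P^{(j+1)}\le C_P(a)$. As $a$ has at least $m$ conjugates, $d\ge 2$ and $C_P(a)$ satisfies $\mathrm C(m,d-1)$. We conclude by induction on $d$.

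(2) By Lemma \ref{almost}(1) there is a finitely generated subgroup $F\ne1$ such that $C=C_P(F)$ satisfies $P=\t C_P(C)$. If $C$ is finite, enlarge $F$ to make $C$ as small as possible. Then $Z(P)=C\ge Z(F)\ne1$.

If $C$ is infinite, Lemma \ref{almost}(3) gives $f\ne1$ with a finite conjugacy class $f^P$. Write $P=F_1C_P(f^P)$ with $F_1$ finitely generated and containing $f^P$. The normal subgroup $\langle f^P\rangle$ meets the center of the nilpotent group $F_1$ nontrivially, and any element of this intersection is central in $P$.
\end{proof}

\begin{prop}\label{env}
Let $G$ be a group definable in a simple theory, and let $\F$ be a nonempty family of finitely generated nilpotent subgroups of $G$. Then there are $F\in\F$ and a definable solvable-by-finite subgroup $E$ of $G$ such that $E$ contains every $Q\in\F$ with $F\le Q$.
\end{prop}

\begin{proof}
By Lemma \ref{nil}(1) the derived lengths of the members of $\F$ have a bound $\ell$. We argue by induction on $\ell$, the case $\ell=0$ being trivial. For $Q\in\F$ put $A(Q)=Q^{(\ell-1)}$. This is a finitely generated abelian group, and it increases with $Q$.

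By Lemma \ref{almost}(1) there is $F_1\in\F$ such that $C_G(A(Q))$ has finite index in $C=C_G(A(F_1))$ whenever $F_1\le Q\in\F$. Let
\[H=\t C_G(C),\qquad Z=H\cap\t C_G(H).\]
By Lemma \ref{almost}(2) these groups are definable and $Z$ has bounded conjugacy classes. So $Z$ is finite-by-abelian. By Lemma \ref{almost}(3) the image of $C\cap H$ in $H/Z$ is finite.

Let $F_1\le Q\in\F$. Then $H=\t C_G(C_G(A(Q)))$. Hence $Q$ normalizes $H$ and $Z$, and $A(Q)\le C\cap H$. Choose $F_2\ge F_1$ in $\F$ for which the finite group $A(F_2)Z/Z$ is as large as possible, and put $K=A(F_2)Z$. This group is definable and solvable-by-finite. If $F_2\le Q\in\F$, then $K=A(Q)Z$. So $Q$ normalizes $K$, and $QK/K$ has derived length at most $\ell-1$.

Apply the induction hypothesis in $N_G(K)/K$ to the family of these groups $QK/K$. It gives $F\ge F_2$ in $\F$ and a definable solvable-by-finite group $E/K$ containing $QK/K$ whenever $F\le Q\in\F$. Then $F$ and $E$ are as required.
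\end{proof}

\begin{lemma}\label{norm}
Let $E$ be a group definable in a simple theory, and let $X$ be a definable normal subset generating a locally nilpotent subgroup $P$. Suppose that $Y=X\cap E_0\ne X$ for a definable subgroup $E_0$. Then some element of $X\setminus Y$ normalizes the set $Y$.
\end{lemma}

\begin{proof}
Let $K=N_E(Y)$, which contains $E_0$, and suppose that $X\cap K=Y$. The normal core $N$ of $K$ in $E$ is definable and does not contain $P$. By Lemma \ref{nil}(2) applied in $E/N$, the center $Z/N$ of $PN/N$ is nontrivial. For $z\in Z$ and $y\in Y$ we have
\[y^z\in X\cap yN\subseteq X\cap K=Y.\]
Hence $Z\le K$. As $Z$ is normal in $E$, we get $Z\le N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $x$ be left Engel and let $X=x^G$, a definable set. We show that $\langle X\rangle$ is solvable and locally nilpotent.

Apply Proposition \ref{env} to the family of nilpotent subgroups generated by finite subsets of $X$. We obtain $F$ and $E$. Let $P=\langle X\cap E\rangle$, so that $F\le P$ and $X\cap P=X\cap E$. By Fact \ref{engel}, $P$ is solvable and locally nilpotent. The choice of $F$ gives:
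\begin{itemize}
\item[(a)] Every locally nilpotent subgroup which contains $F$ and is generated by elements of $X$ lies in $P$. In particular, two conjugates of $P$ are equal as soon as one contains the other.
\item[(b)] If $y\in X$ normalizes $P$, then $y\in P$. Indeed $\langle P,y\rangle$ is solvable, hence locally nilpotent by Fact \ref{engel}, and (a) applies.
\end{itemize}

Suppose that $X\not\subseteq P$. By (b), $P$ is not normal. Using Fact \ref{simple}(1), choose $g\notin N_G(P)$ such that
\[Y=X\cap P\cap P^g=X\cap E\cap E^g\]
is maximal under inclusion. By (a), $Y$ is a proper subset of both $X\cap E$ and $X\cap E^g$. Lemma \ref{norm}, applied in $E$ and in $E^g$, gives $a\in(X\cap P)\setminus Y$ and $b\in(X\cap P^g)\setminus Y$ which normalize $Y$. Now $b\notin P$, so $b\notin N_G(P)$ by (b).

The sequence $b,[b,a],[b,{}_2a],\dots$ lies in $N_G(Y)$ and reaches $1$. Let $y$ be its last term outside $N_G(P)$. Then $[y,a]=(a^y)^{-1}a$ normalizes $P$, and hence so does $a^y$. By (b), $a^y\in P$. Therefore $X\cap P\cap P^{y^{-1}}$ contains both $a$ and $Y=Y^{y^{-1}}$. This contradicts the maximality of $Y$.
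\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $x$ be bounded left Engel. We have just seen that $P=\langle x^G\rangle$ is solvable. We prove $x\in\Fit(G)$ by induction on the derived length $\ell$ of $P$. The case $\ell\le1$ is clear.

Put $X_0=x^G$ and $X_{i+1}=\{[u,v]:u,v\in X_i\}$. The set $X_i$ is definable and normal, and it generates $P^{(i)}$. So $V=Z(C_G(X_{\ell-1}))$ is a definable abelian normal subgroup containing $P^{(\ell-1)}$. By induction $xV$ lies in $N/V=\Fit(G/V)$, which is nilpotent and definable.

Let $A/V$ be the center of the centralizer of $xV$ in $N/V$. The subgroup $\langle V,x\rangle$ is normal in $A$. It is nilpotent, since $V$ is abelian and $[V,{}_nx]=1$ for some $n$. Thus $x\in\Fit(A)$. Taking successive normalizers in $N$, we find definable subgroups
\[A=A_0\trianglelefteq A_1\trianglelefteq\dots\trianglelefteq N\trianglelefteq G.\]
By Fact \ref{simple}(3) the Fitting subgroup of each term is nilpotent. Being characteristic, it lies in the Fitting subgroup of the next term. Hence $x\in\Fit(G)$.
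\end{proof}

\begin{cor}
An Engel group definable in a simple theory is solvable and locally nilpotent. An $n$-Engel group definable in a simple theory is nilpotent.
\end{cor}

\begin{proof}
Combine Theorem \ref{main}(1) with Lemma \ref{nil}(1), and Theorem \ref{main}(2) with Fact \ref{simple}(3).
\end{proof}

\subsection{Finite subgroups of NTP$_2$ groups}

In this subsection $G$ is a group of exponent dividing $2^r$, definable in an NTP$_2$ theory. Our aim is the following.

\begin{prop}\label{bounded}
The finite subgroups of $G$ have bounded nilpotency class.
\end{prop}

Let $Q$ be a finite subgroup and $V$ a maximal abelian normal subgroup of $Q$, so that $C_Q(V)=V$. No constant below depends on $Q$ or $V$. By Fact \ref{rbp} there is a function $\nu$ such that $[V,{}_{\nu(d)}F]=1$ for every $d$-generated $F\le Q$. For $N\le Q$ put
\[Z^N_j=\{v\in V:[v,{}_jN]=1\}.\]
By the three subgroup lemma, $\gamma_j(N)$ centralizes $Z_j^N$.

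The next lemma plays the role of the $\varepsilon$-net theorem \cite{HW}, with Lemma \ref{key}(2) in place of finite VC-dimension.

\begin{lemma}\label{net}
For each $s$ there are $d$ and $m$ with the following property. Let $N\le Q$ and $S\le L\le V$, where $S$ has complexity at most $s$ and $N$ normalizes $L$. Then for at least half of the tuples $\bar y\in N^d$, every $v\in V$ with $[v,y_1],\dots,[v,y_d]\in S$ satisfies $[v,{}_mN]\le L$.
\end{lemma}

\begin{proof}
The groups $S_y=\{v\in V:[v,y]\in S\}$ have complexity at most $s+1$. Let $k$ be given by Lemma \ref{key}(2) for $s+1$. Choose $y_1,y_2,\dots$ independently and uniformly in $N$.

Among $S_{y_1},\dots,S_{y_{8k}}$, fewer than $k$ cut the intersection of the others down by an index of at least $k$. By symmetry, the last one does so with probability less than $1/8$. Put $W=\bigcap_{i<8k}S_{y_i}$. By Markov's inequality, with probability at least $3/4$ we have $[W:W\cap S_y]<k$ for more than half of all $y\in N$. Assume that this holds.

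Every element of $N$ is a product of two such elements. So if $\bar W$ is the image of $W$ in $V/L$, then $[\bar W:C_{\bar W}(y)]<k^2$ for all $y\in N$. Counting fixed pairs gives
\[\sum_{w\in\bar W}\frac1{|w^N|}=\frac1{|N|}\sum_{y\in N}|C_{\bar W}(y)|>\frac{|\bar W|}{k^2}.\]
Hence more than $|\bar W|/(2k^2)$ elements $w\in\bar W$ have an orbit of size at most $2k^2$. For such $w$, the group $N$ acts on $\langle w^N\rangle$ through a group of order at most $(2k^2)!$. Thus $w$ belongs to
\[Z=\{u\in V/L:[u,{}_{m_0}N]=1\},\quad\text{where } m_0=\nu((2k^2)!).\]
So the image of $W$ in $(V/L)/Z$ has fewer than $2k^2$ elements.

An element of this image which is not fixed by $N$ is fixed by at most half of $N$. Take $t$ with $2^t\ge8k^2$. With probability at least $3/4$, every element of the image which is fixed by $y_{8k},\dots,y_{8k+t-1}$ is fixed by $N$. As $(3/4)^2>1/2$, we may take $d=8k+t-1$ and $m=m_0+1$.
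\end{proof}

\begin{cor}\label{levels}
For each $f$ there are $s_f$, $g_f$ and $d_f$ such that for every $N\le Q$:
\begin{enumerate}
\item Some $S$ of complexity at most $s_f$ satisfies $Z^N_f\le S\le Z^N_{g_f}$.
\item Some $Y\subseteq N$ with $|Y|\le d_f$ has the property that every $v\in V$ with $[v,y]\in Z_f^N$ for all $y\in Y$ lies in $Z^N_{g_{f+1}}$.
\end{enumerate}
\end{cor}

\begin{proof}
For $f=0$, the trivial group satisfies (1). Given $S$ as in (1) for $f$, apply Lemma \ref{net} with $L=Z^N_{g_f}$. Let $Y$ consist of the entries of a tuple as in that lemma, and put $g_{f+1}=g_f+m$. Then $Y$ satisfies (2), and $\bigcap_{y\in Y}S_y$ satisfies (1) for $f+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
First we bound the derived length of $Q/V$. Take $d$ and $m$ from Lemma \ref{net} for $s=s_1$, and put $\nu=\nu(d)$. Define normal subgroups $N_0=Q$ and $N_{j+1}=\gamma_{m+g_1}(N_j)$. Say that $\bar y\in Q^d$ is \emph{good at $j$} if for all $v\in V$
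\[[v,y_1],\dots,[v,y_d]\in C_V(N_j)\ \Longrightarrow\ v\in C_V(N_{j+1}).\]
By Corollary \ref{levels}(1) there is $S$ of complexity at most $s_1$ between $C_V(N_j)$ and $L=Z_{g_1}^{N_j}$. Moreover $[v,{}_mQ]\le L$ implies $v\in Z^{N_j}_{m+g_1}\le C_V(N_{j+1})$. So by Lemma \ref{net}, applied with $N=Q$, at least half of the tuples are good at $j$. By averaging, some $\bar y$ is good at $\nu$ or more of the indices $j<2\nu$.

Suppose that $v\in V\setminus C_V(N_{2\nu})$, and let $j$ run down from $2\nu-1$ to $0$. If $\bar y$ is good at $j$, replace $v$ by some $[v,y_i]\notin C_V(N_j)$. Otherwise keep $v$, which lies outside $C_V(N_j)$ because $N_{j+1}\le N_j$. We end with a nontrivial commutator involving at least $\nu$ entries from $\bar y$. This contradicts the choice of $\nu$. So $N_{2\nu}$ centralizes $V$, and hence so does $Q^{(\ell)}$ for $\ell=2\nu(m+g_1)$.

Next we show that if $N\le Q$ and $[V,{}_eN']=1$, then $V=Z^N_{e'}$ for some $e'$ depending only on $e$. Put $M_i=[V,{}_iN']$ and write $Z_j$ for $Z_j^N$. Since $M_e=1$ and $M_0=V$, it suffices to pass from $M_{i+1}\le Z_f$ to a bound for $M_i$ in terms of $f$.

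Take $Y$ as in Corollary \ref{levels}(2) and put $h=g_{f+1}$. Suppose that $v\in M_i$ and $[v,y]\in Z_{f+j}$ for all $y\in Y$. The action of $N$ on $M_i/M_{i+1}$ is abelian, so for $x_1,\dots,x_j\in N$
\[[v,x_1,\dots,x_j,y]\equiv[v,y,x_1,\dots,x_j]\pmod{M_{i+1}}.\]
The left side therefore lies in $Z_f$. Hence $[v,x_1,\dots,x_j]\in Z_h$, that is, $v\in Z_{h+j}$. By induction on $t$, every $v\in M_i$ with $[v,{}_t\langle Y\rangle]=1$ lies in $Z_{f+th}$. Thus $M_i\le Z_{f+\nu(d_f)h}$, as required.

Applying this $\ell$ times along the derived series gives a constant $e$ with $[V,{}_eQ]=1$. Then $\gamma_e(Q)\le C_Q(V)=V$, and so $\gamma_{2e}(Q)=1$.
\end{proof}

\subsection{Groups of exponent $2^r$}

For a group $H$ of exponent dividing $2^r$ which is definable in an NTP$_2$ theory, let $c(H)$ be the largest class of a finite subgroup. It exists by Proposition \ref{bounded}. Solvable $2$-groups are locally finite, so
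\begin{equation}\tag{$\ast$}
\text{every solvable subgroup of $H$ is nilpotent of class at most $c(H)$.}
\end{equation}
In particular $\Fit(H)$ is nilpotent and definable, and $H/\Fit(H)$ has no nontrivial abelian normal subgroup.

\begin{proof}[Proof of Theorem \ref{main}(3)]
Suppose that $G$ is not nilpotent. Let $c$ be the least value of $c(H)$ over the non-nilpotent definable sections $H$ of $G$. Call such a section \emph{critical} if $c(H)=c$. By $(\ast)$, a non-nilpotent definable subgroup of a critical section is critical. So is the quotient of a critical section by a definable nilpotent normal subgroup.

\begin{claim}\label{one}
If $H$ is critical and $z\in H$ is an involution, then $C_H(z)$ is not nilpotent.
\end{claim}

Suppose that it is. We first show that every definable nilpotent subgroup $D\ni z$ has a nilpotent normalizer $N=N_H(D)$. Otherwise $N/\Fit(N)$ is critical, so it has a finite subgroup $R/\Fit(N)$ of class $c$. By $(\ast)$ the class of $R$ is at most $c$, so $\gamma_c(R)$ is central in $R$. As $D\le\Fit(N)\le R$, we get $\gamma_c(R)\le C_H(D)$. But $C_H(D)$ is normal in $N$, and it is nilpotent because it lies in $C_H(z)$. Hence $\gamma_c(R)\le\Fit(N)$, contrary to the choice of $R$.

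For such $D$, put $D_0=D$ and $D_{i+1}=N_H(D_i)$. All these groups are definable and nilpotent. By induction $Z_i(D_{c+1})\le D_i$ for $i\le c$, so $D_{c+1}=D_c$. Let $\mathcal P$ be the set of self-normalizing definable nilpotent subgroups containing $z$. We have shown that every definable nilpotent subgroup containing $z$ lies in a member of $\mathcal P$. By the normalizer condition, no member of $\mathcal P$ properly contains another.

Fix $P\in\mathcal P$, and suppose that $\mathcal P\ne\{P\}$. Choose $Q\in\mathcal P\setminus\{P\}$ with $Z_i(P)\le Q$ for the largest possible $i$, which is less than $c$. Let $D=P\cap Q$, and take $R\in\mathcal P$ containing $N_H(D)$. Since $Z_{i+1}(P)$ normalizes $D$, the choice of $i$ forces $R=P$. Then $N_Q(D)\le P\cap Q=D$. So $Q=D\le P$, a contradiction. Thus $\mathcal P=\{P\}$.

Take $g\in H\setminus P$. By Remark \ref{invol}, the sequence $g,[g,z],[g,{}_2z],\dots$ has a last term $y$ outside $P$. From $[y,z]\in P$ we get $z^y\in P$, so $P^{y^{-1}}\in\mathcal P$. Then $y$ normalizes $P$, whence $y\in P$. This contradiction proves the claim.

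\begin{claim}\label{two}
If $H$ is critical and $F\le H$ is finite, then $C_H(F)$ is critical.
\end{claim}

We use induction on $|F|$, for all critical sections at once. The case $F=1$ is trivial. Otherwise let $z$ be an involution in $Z(F)$. By Claim \ref{one}, $C_H(z)/\langle z\rangle$ is critical. By induction, the centralizer $S/\langle z\rangle$ of $F/\langle z\rangle$ in this section is not nilpotent. The map $s\mapsto([f,s])_{f\in F}$ is a homomorphism from $S$ to a power of $\langle z\rangle$, with kernel $C_H(F)$. If $C_H(F)$ were nilpotent, $S$ would be solvable, hence nilpotent by $(\ast)$. This proves the claim.

\medskip

We now build the array. Start with a critical section $H_0$, and suppose that a critical subgroup $H_t$ has been chosen. The involutions of $H_t/\Fit(H_t)$ do not all commute, for otherwise they would generate a nontrivial abelian normal subgroup. Lift two non-commuting ones to $a_t,b_t\in H_t$. The group $\langle a_t,b_t\rangle$ is nilpotent-by-dihedral, hence finite. Moreover $u_t=[b_t,a_t]$ is not central in $H_t$. By Claim \ref{two} we may continue with $H_{t+1}=C_{H_t}(a_t,b_t)$.

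The groups $\langle a_t,b_t\rangle$ commute pairwise. For $s<t$ the element $u_s$ centralizes $H_t$ while $u_t$ does not, so the $u_t$ are distinct. Given $k$, take disjoint sets $I_1,\dots,I_k\subseteq\omega$ of size $k$, and put
\[R_i=\langle a_t,b_t:t\in I_i\rangle,\qquad \beta_i=\prod_{t\in I_i}b_t .\]
For $t\in I_i$ we have $\beta_i^{a_t}=\beta_iu_t$. So the $R_i$ commute pairwise, and $\beta_i$ has at least $k$ conjugates under $R_i$. As $k$ is arbitrary, this contradicts Lemma \ref{key}(1) for $H_0$.
\end{proof}

\begin{remark}
We do not settle whether all $n$-Engel groups with an NTP$_2$ theory are nilpotent, and we prove nothing about odd exponent. The last step above needs non-abelian nilpotent subgroups. Pairs of involutions provide them, and we know of no substitute in an arbitrary $n$-Engel group.
\end{remark}

\end{document}
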